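\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[2]{\renewcommand{\reptitle}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}
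\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Effective density for $\times a\times b$ orbits]{Effective density for $\times a\times b$ orbits -- the exponent $1/2$ in Furstenberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how quickly the multiples $a^nb^m\alpha$ fill the circle when $a$ and $b$ are coprime. We first bound the size of the set of points whose multiples avoid a given arc. As a consequence, the multipliers $a^nb^m\leq Q$ turn any $1/Q$-separated set of $Q^\rho$ points into a $(\log Q)^{-\rho+o(1)}$-dense set. From this we deduce that if $\alpha$ is irrational and not Liouville, then its multiples by the numbers $a^nb^m\leq Q$ are $(\log\log\log Q)^{-1/2+o(1)}$-dense. J. Bourgain, E. Lindenstrauss, P. Michel, and A. Venkatesh (2009) proved this with an unspecified positive exponent in place of $1/2$, and D. Gayfulin and N. Moshchevitin (2023) with $1/8$. Our proof uses the digits in the two bases simultaneously and needs no linear forms in logarithms. The last section discusses how far the results are from being optimal.
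\end{abstract}

\maketitle

\section{Introduction}

In 1967, H. Furstenberg \cite{Furstenberg} discovered that multiplication by two independent integers is far more rigid than multiplication by one. Fix coprime integers $a,b\geq2$, let $\T=\R/\Z$, and write
\[
\Sigma:=\{a^nb^m:n,m\geq0\},\qquad \Sigma(Q):=\Sigma\cap[1,Q].
\]
Many irrationals have a nowhere dense orbit under multiplication by $a$ alone. For the whole semigroup there are no such exceptions (an elementary proof is given in \cite{Boshernitzan}):

\begin{theorem*}[Furstenberg's Density Theorem]
If $\alpha$ is irrational, then $\Sigma\alpha$ is dense in $\T$.
\end{theorem*}

Neither of these proofs gives a rate. Let us call a set \emph{$\delta$-dense} if every point of $\T$ is within distance $\delta$ of it. Two questions then arise. For which $\delta$ is $\Sigma(Q)X$ necessarily $\delta$-dense when
\begin{enumerate}
\item $X$ is a single irrational point, and when
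\item $X$ has positive dimension at the scale $1/Q$?
\end{enumerate}

The first answers were given by J. Bourgain, E. Lindenstrauss, P. Michel, and A. Venkatesh \cite{BLMV}, for all multiplicatively independent $a,b$. For a set of dimension $\rho$ at scale $1/Q$ they obtained $\delta=(\log Q)^{-c\rho}$ with a small constant $c>0$. Using linear forms in logarithms, they deduced that for an irrational non-Liouville point one can take $\delta=(\log_{(3)}Q)^{-\kappa}$ with some $\kappa=\kappa(a,b)>0$.\footnote{We write $\log_{(j)}$ for the $j$-fold iterated natural logarithm, and $\|x\|$ for the distance from $x$ to $\Z$.} The best exponent in the literature, as far as we are aware, is due to D. Gayfulin and N. Moshchevitin:

\begin{proposition}[{\cite[Theorem 1]{GM}}]
\label{propositionGM}
Fix $\varepsilon>0$. If $\gcd(p,q)=1$ and $q$ is large enough, then $\Sigma(q^{1+\varepsilon})\,p/q$ is $(\log_{(3)}q)^{-1/8+\varepsilon}$-dense.
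\end{proposition}

Our purpose is to improve the answers to both questions. We begin with the second, by measuring the set of points whose multiples miss an arc.

\begin{definition}
For an open arc $J\subset\T$ and $Q\geq1$, the \emph{survivor set} is
\[
Y(J,Q):=\{x\in\T: sx\notin J\text{ for all }s\in\Sigma(Q)\}.
\]
\end{definition}

In the statements below, $C$ is an effective constant depending only on $a$ and $b$. Its value may change from one statement to the next.

\begin{rep}{Theorem}{theoremcovering}
Let $Q\geq C$, and let $J$ be an open arc of length $\delta\in(0,1)$. Then $Y(J,Q)$ can be covered by at most $Q^\eta$ arcs of length $1/Q$, where
\[
\eta=\frac{\log(1/\delta)+C\log_{(3)}Q}{\log_{(2)}Q}.
\]
\end{rep}

Thus an arc of length $(\log Q)^{-\kappa}$ leaves at most $Q^{\kappa+o(1)}$ survivors at the scale $1/Q$. This has two direct consequences.

\begin{rep}{Corollary}{corollarysets}
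Let $Q\geq C$ and $0<\rho\leq1$. If $X\subset\T$ is $1/Q$-separated and $\#(X)\geq Q^\rho$, then $\Sigma(Q)X$ is $(\log_{(2)}Q)^C(\log Q)^{-\rho}$-dense.
\end{rep}

\begin{rep}{Corollary}{corollarydimension}
For $\kappa>0$, let $E_\kappa$ be the set of $\alpha\in\T$ such that $\Sigma(Q)\alpha$ fails to be $(\log Q)^{-\kappa}$-dense for arbitrarily large $Q$. Then the Hausdorff dimension of $E_\kappa$ is at most $\kappa$.
\end{rep}

Next, we return to the first question. Let
\[
\psi_C(Q):=\frac{(\log_{(4)}Q)^C}{(\log_{(3)}Q)^{1/2}}.
\]
Our main result multiplies the exponent of Proposition \ref{propositionGM} by four.

\begin{rep}{Theorem}{theoremdensity}
Fix $\varepsilon>0$. Suppose that $|\alpha-p/q|\leq q^{-2}$, where $\gcd(p,q)=1$ and $q\geq q_0(a,b,\varepsilon)$. Then $\Sigma(q^{1+\varepsilon})\alpha$ is $\psi_C(q)$-dense.
\end{rep}

\begin{rep}{Corollary}{corollaryirrational}
Let $\alpha$ be irrational.
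\begin{itemize}
\item[(i)] For every $\beta\in\R$, infinitely many $s\in\Sigma$ satisfy $\|s\alpha-\beta\|\leq\psi_C(s)$.
\item[(ii)] If $\alpha$ is not Liouville, then $\Sigma(Q)\alpha$ is $\psi_C(Q)$-dense for all large $Q$.
\end{itemize}
\end{rep}

Let us indicate where the gain comes from. The arguments of \cite{BLMV,GM} rest on an idea of B. Host \cite{Host}. A large set contains many points whose expansions in one base agree after some short block of digits, and multiplication by powers of the other base spreads out their differences. With $H$ such points, the second moment estimate reaches a \emph{prescribed} arc of length $\delta$ only if $H$ exceeds $\delta^{-2}$. However, it reaches \emph{most} such arcs once $H$ is a little larger than $\delta^{-1}$.

We use only this weaker conclusion. For each survivor we record $H$ of the differences coming from one block of its base $b$ expansion. This record, which we call a fingerprint, confines a long run of multiples of the survivor to sets of small measure. On the other hand, the fingerprint is so short that it is almost independent of a typical block of the base $a$ expansion, given the later digits. If that block had many possible values, then Host's argument in base $a$ would move the corresponding multiple out of the small set. So few blocks have many possible values, and this bounds the number of survivors. Fingerprints are borrowed from the container method of D. Kleitman and K. Winston \cite{KW}. Deriving approximate independence from the chain rule for entropy is a standard device, used for instance by T. Tao in \cite{Tao}.

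We stress that Theorem \ref{theoremdensity} removes none of the three logarithms, and that we do not determine the true rate in either question. In Section \ref{sectionoptimality} we show that the exponent in Corollary \ref{corollarysets} is asymptotically best possible as $\rho\to1$, and we state what remains open.

\section{Dilates of sets of residues}
\label{sectiondilates}

In this section $g$ and $c$ denote the integers $a$ and $b$, in either order. We first recall a well-known fact.\footnote{The notation $x\lesssim y$, like $x=O(y)$, means that $|x|$ is at most a constant times $y$. All such constants depend only on $a$ and $b$.}

\begin{lemma}
\label{lemmaorder}
If $d$ divides a power of $c$, then the multiplicative order of $g$ modulo $d$ satisfies $\ord_d(g)\gtrsim d$.
\end{lemma}
\begin{proof}
For a prime $p\mid c$, let $m_p=p-1$ if $p$ is odd, and let $m_2=2$. The $p$-adic valuation satisfies $v_p(g^{m_pn}-1)=v_p(g^{m_p}-1)+v_p(n)$ for all $n\geq1$. So if $d\mid g^n-1$, then $v_p(n)\geq v_p(d)-v_p(g^{m_p}-1)$. Combining these inequalities over all $p\mid c$ gives $n\gtrsim d$.
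\end{proof}

\begin{notation}
Given $\delta\in(0,1)$, let $\phi:\T\to\R$ be $4/\delta$ times the indicator function of $[-\delta/8,\delta/8]$. Then $\int\phi=1$ and $|\widehat\phi(h)|\leq\min(1,2/(\delta|h|))$. The number of divisors of $M$ is denoted $\tau(M)$.
\end{notation}

The next lemma is a weighted form of the second moment estimate of \cite{BLMV}; compare \cite[Lemmas 6 and 7]{GM} and \cite{AlonPeres}.

\begin{lemma}
\label{lemmadilates}
Let $M$ be a power of $c$, and let $k\geq1$, $H\geq1$, and $T\geq M$ be integers. Suppose that $\nu:\Z/M\Z\to[0,1/H]$ has total mass at most $1$, and let
\[
f_j(t):=\sum_{d\in\Z/M\Z}\nu(d)\,\phi\bigl(t-g^{jk}d/M\bigr).
\]
Then
\[
\frac1T\sum_{j=0}^{T-1}\Bigl\|f_j-\int f_j\Bigr\|_2^2\lesssim\frac{k\,\tau(M)}{\delta H}.
\]
\end{lemma}
\begin{proof}
Write $\widehat\nu(u)=\sum_d\nu(d)e^{-2\pi iud/M}$. Parseval's identity on $\T$ and on $\Z/M\Z$ gives
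\[
\Bigl\|f_j-\int f_j\Bigr\|_2^2=\sum_{h\neq0}|\widehat\phi(h)|^2|\widehat\nu(hg^{jk})|^2,
\qquad
\sum_{u\in\Z/M\Z}|\widehat\nu(u)|^2=M\sum_d\nu(d)^2\leq\frac MH.
\]
Fix $h\neq0$ and let $m=\gcd(h,M)$. Modulo $M$, the sequence $(hg^{jk})_j$ has period $P=\ord_{M/m}(g^k)$, and its values within a period are distinct. We have $P\leq T$, and $P\gtrsim M/(mk)$ by Lemma \ref{lemmaorder}. Each residue thus occurs for at most $2T/P$ indices $j<T$, so
\[
\frac1T\sum_{j=0}^{T-1}|\widehat\nu(hg^{jk})|^2\leq\frac2P\cdot\frac MH\lesssim\frac{mk}H.
\]
Finally,
\[
\sum_{h\neq0}|\widehat\phi(h)|^2\gcd(h,M)\leq\sum_{m\mid M}m\sum_{n\neq0}\min\Bigl(1,\frac2{\delta m|n|}\Bigr)^2\lesssim\frac{\tau(M)}\delta.\qedhere
\]
\end{proof}

\section{A covering theorem for survivor sets}
\label{sectioncovering}

\begin{theorem}
\label{theoremcovering}
Let $Q\geq C$, and let $J$ be an open arc of length $\delta\in(0,1)$. Then $Y(J,Q)$ can be covered by at most $Q^\eta$ arcs of length $1/Q$, where
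\[
\eta=\frac{\log(1/\delta)+C\log_{(3)}Q}{\log_{(2)}Q}.
\]
\end{theorem}

Throughout the proof, $Q$ is large in terms of $a$ and $b$. Let $y_0$ be the center of $J$, let $\omega$ be the number of primes dividing $ab$, and put
\[
K=\log Q,\qquad\lambda=\log K,\qquad N=\lfloor K/\lambda^2\rfloor,\qquad H=\lceil\lambda^{\omega+6}/\delta\rceil.
\]
We may assume that
\begin{equation}
\label{Hsmall}
H\leq K/\lambda^8.
\end{equation}
Indeed, otherwise $\log(1/\delta)\geq\lambda-(\omega+15)\log\lambda$, and if $C\geq\omega+16$ then $Q^\eta$ arcs suffice to cover all of $\T$.

Let $A=a^l$ and $B=b^k$ be the largest powers of $a$ and of $b$ not exceeding $N$. Then $\log A,\log B\leq\lambda$, so $k,l\lesssim\lambda$ and $\tau(A),\tau(B)\lesssim\lambda^\omega$. Hence
\begin{equation}
\label{Hlarge}
\frac{k\,\tau(A)}{\delta H}\lesssim\lambda^{-5},\qquad\frac{l\,\tau(B)}{\delta H}\lesssim\lambda^{-5}.
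\end{equation}

We identify $\T$ with $[0,1)$. The \emph{$r$-word} of a point is the string of its first $r$ digits in base $b$. Let $Y_r=Y(J,b^r)$, and let $\WW_r$ be the set of $r$-words of points of $Y_r$. Since $b^mY_r\subset Y_{r-m}$ for $m\leq r$, deleting the first $m$ letters of a word of $\WW_r$ gives a word of $\WW_{r-m}$.

Fix $r$ with $r\log b\geq3K/\lambda$. As $Nk\log b\leq K/\lambda$, each $w\in\WW_r$ can be written as
\[
w=u_0u_1\cdots u_{N-1}v,
\]
where the blocks $u_j$ have length $k$ and $v\in\WW_{r-Nk}$. Blocks will also be read as integers.

\begin{definition}
An index $0\leq j<N$ is \emph{rich for $w$} if there are at least $H$ blocks $u$ of length $k$ such that
\begin{equation}
\label{rich}
u\,u_{j+1}\cdots u_{N-1}v\in\WW_{r-jk}.
\end{equation}
The word $w$ is \emph{rich} if at least $N/\lambda$ indices are rich for it, and \emph{poor} otherwise.
\end{definition}

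\begin{observation}
\label{observationpoor}
There are at most $(2eH)^N\#(\WW_{r-Nk})$ poor words in $\WW_r$.
\end{observation}
\begin{proof}
Choose $v$, then the set of rich indices (in at most $2^N$ ways), and then the blocks $u_{N-1},\ldots,u_0$ in this order. There are at most $B$ choices at a rich index, and fewer than $H$ at any other index. Since $B^{N/\lambda}\leq e^N$, the bound follows.
\end{proof}

The main point is that rich words are no more numerous.

\begin{lemma}
\label{lemmarich}
The number of rich words in $\WW_r$ is at most
\[
(2eH)^{r\log b/\log A}\,e^{O(K/\lambda)}.
\]
\end{lemma}

In the proof, $\Ent$ denotes Shannon entropy and $I$ denotes mutual information. Besides the chain rules, we need only Pinsker's inequality: if the relative entropy of $\prob$ with respect to $\prob'$ equals $\Delta$, then $|\prob(\EE)-\prob'(\EE)|\leq\sqrt{\Delta/2}$ for every event $\EE$ (see \cite{CT}).

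\begin{proof}
Suppose that there is at least one rich word, and for each one choose a point of $Y_r$ having it as $r$-word. Let $n=\lceil r\log b/\log a\rceil$, and write $\widetilde z=a^{-n}\lfloor a^nz\rfloor$. Since $a^{-n}\leq b^{-r}$, the map $z\mapsto\widetilde z$ is at most two-to-one on the chosen points. So it is injective on some set $Z$ containing at least half of them. From now on $z$ is a uniformly random element of $Z$, and we must estimate
\[
\log\#(Z)=\Ent(\widetilde z).
\]

Let $T$ be the largest integer such that
\begin{equation}
\label{Tdef}
A^T\leq\delta\,b^{r-Nk}/16.
\end{equation}
Since $1/\delta\leq K$ by \eqref{Hsmall}, the logarithm of the right hand side is at least $2K/\lambda-\log(16K)\geq N\log A$. Thus
\[
N\leq T\leq r\log b/\log A,
\]
and in particular $Tl\leq n$. Split the $n$ base $a$ digits of $\widetilde z$ as $W_0W_1\cdots W_{T-1}V$, where each $W_i$ has length $l$, and let
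\[
G_i:=(W_{i+1},\ldots,W_{T-1},V).
\]
By the maximality of $T$, the number of values of $V$ is at most $a^n/A^T\leq16aAB^N/\delta$. Therefore
\begin{equation}
\label{chain}
\log\#(Z)=\sum_{i=0}^{T-1}\Ent(W_i\mid G_i)+O(K/\lambda).
\end{equation}

Let $p_i(m\mid G)=\prob(W_i=m\mid G_i=G)$. We call the pair $(m,G)$ \emph{$i$-light} if $p_i(m\mid G)\leq1/H$, and we let $\theta_i$ be the probability that $(W_i,G_i)$ is $i$-light. For each $G$, fewer than $H$ values of $m$ give a pair which is not $i$-light. By first revealing whether the pair is $i$-light, we get
\begin{equation}
\label{blockentropy}
\Ent(W_i\mid G_i)\leq\log2+\log H+\theta_i\log A.
\end{equation}
Below, $\avg$ denotes the average over $0\leq i<T$, over $0\leq j<N$, or over both. By \eqref{chain} and \eqref{blockentropy}, the lemma will follow once we show that
\begin{equation}
\label{goal}
\theta:=\avg_i\theta_i\leq1/\lambda.
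\end{equation}

We now define the fingerprints. Let $w=u_0\cdots u_{N-1}v$ be the $r$-word of $z$. If $j$ is rich for $w$, let $D_j\subset\Z/B\Z$ consist of the residues $u_j-u$, where $u$ runs over the $H$ smallest blocks satisfying \eqref{rich}. Otherwise let $D_j=\emptyset$. The random set $D_j$ takes at most $1+B^H$ values, so
\begin{equation}
\label{short}
\Ent(D_j)\leq2H\lambda.
\end{equation}
For $D\subset\Z/B\Z$ with $\#(D)=H$, put
\[
f_{i,D}(t):=\frac1H\sum_{d\in D}\phi\bigl(t-y_0-A^id/B\bigr),\qquad U_{i,D}:=\{t\in\T:f_{i,D}(t)=0\}.
\]

\begin{claim}
\label{claimconfined}
If $D_j\neq\emptyset$, then for every $0\leq i<T$ the closed arc of radius $\delta/8$ centered at $A^iB^j\widetilde z$ is contained in $U_{i,D_j}$.
\end{claim}
\begin{proof}
Let $d=u_j-u\in D_j$. By \eqref{rich}, some $z'\in Y_{r-jk}$ has $(r-jk)$-word $u\,u_{j+1}\cdots u_{N-1}v$. Comparing it with the word of $B^jz$ gives $\|B^jz-d/B-z'\|\leq b^{jk-r}$. Also $|B^j(z-\widetilde z)|\leq b^{jk-r}$. So by \eqref{Tdef},
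\[
\|A^iB^j\widetilde z-A^id/B-A^iz'\|\leq2A^ib^{jk-r}\leq\delta/8.
\]
Now $A^i\in\Sigma(b^{r-jk})$, so $A^iz'\notin J$, that is, $\|A^iz'-y_0\|\geq\delta/2$. It follows that every $t$ in the arc satisfies $\|t-y_0-A^id/B\|\geq\delta/4$. Hence each term of $f_{i,D_j}(t)$ vanishes.
\end{proof}

Modulo $1$, the point $A^iB^j\widetilde z$ depends only on $W_i$ and $G_i$. More precisely, it equals $y_{ij}(W_i,G_i)$, where
\[
y_{ij}(m,G)=B^jm/A+\zeta_{ij}(G)
\]
for some function $\zeta_{ij}$. Let $\EE_{ij}$ be the set of triples $(m,G,D)$ such that $(m,G)$ is $i$-light, $\#(D)=H$, and the closed arc of radius $\delta/8$ centered at $y_{ij}(m,G)$ is contained in $U_{i,D}$.

We will compute the probability of $\EE_{ij}$ under two laws. The first, $\prob_{ij}$, is the law of $(W_i,G_i,D_j)$. The second is obtained by resampling $W_i$ given $G_i$ while keeping the fingerprint:
\[
\prob'_{ij}(m,G,D):=p_i(m\mid G)\,\prob(G_i=G,\;D_j=D).
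\]
By Claim \ref{claimconfined}, $\prob_{ij}(\EE_{ij})$ is just the probability that $(W_i,G_i)$ is $i$-light and $D_j\neq\emptyset$. Since every point of $Z$ has a rich word,
\begin{equation}
\label{truelaw}
\avg_{i,j}\prob_{ij}(\EE_{ij})\geq\theta/\lambda.
\end{equation}

\begin{claim}
\label{claimresampled}
We have $\avg_{i,j}\prob'_{ij}(\EE_{ij})\lesssim\lambda^{-5/2}$.
\end{claim}
\begin{proof}
Consider the random function
\[
g_{ij}(t):=\sum_{m:\,(m,G_i)\text{ is $i$-light}}p_i(m\mid G_i)\,\phi\bigl(t-y_{ij}(m,G_i)\bigr).
\]
Let $\sigma_{ij}=\|f_{i,D_j}-1\|_2$ if $D_j\neq\emptyset$, and $\sigma_{ij}=0$ otherwise. Suppose that $D_j\neq\emptyset$. Then the Lebesgue measure of $U_{i,D_j}$ is at most $\sigma_{ij}^2$, and each $m$ with $(m,G_i,D_j)\in\EE_{ij}$ contributes its whole mass $p_i(m\mid G_i)$ to the integral of $g_{ij}$ over $U_{i,D_j}$. By the Cauchy--Schwarz inequality this integral is at most $\|g_{ij}\|_2\,\sigma_{ij}$. Thus $\prob'_{ij}(\EE_{ij})\leq\E[\|g_{ij}\|_2\,\sigma_{ij}]$, and so
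\[
\avg_{i,j}\prob'_{ij}(\EE_{ij})\leq\Bigl(\E\avg_{i,j}\|g_{ij}\|_2^2\Bigr)^{1/2}\Bigl(\E\avg_{i,j}\sigma_{ij}^2\Bigr)^{1/2}.
\]

We apply Lemma \ref{lemmadilates} once in each base, noting that translating a function does not change its norm. First fix $z$ and $i$. The weights in $g_{ij}$ are at most $1/H$ and do not depend on $j$, and $j$ takes $N\geq A$ values. So the lemma with $M=A$ and $g=b$, together with \eqref{Hlarge}, gives
\[
\avg_j\|g_{ij}\|_2^2\leq1+O(\lambda^{-5}).
\]
Now fix $z$ and $j$. The set $D_j$ does not depend on $i$, and $i$ takes $T\geq B$ values. So the lemma with $M=B$, $g=a$, and $l$ in place of $k$ gives $\avg_i\sigma_{ij}^2\lesssim\lambda^{-5}$.
\end{proof}

\begin{claim}
\label{claimclose}
We have $\avg_{i,j}|\prob_{ij}(\EE_{ij})-\prob'_{ij}(\EE_{ij})|\lesssim\lambda^{-5/2}$.
\end{claim}
\begin{proof}
The relative entropy of $\prob_{ij}$ with respect to $\prob'_{ij}$ is $I(W_i;D_j\mid G_i)$. For each $j$, the chain rule and \eqref{short} give
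\[
\sum_{i=0}^{T-1}I(W_i;D_j\mid G_i)=I(W_0,\ldots,W_{T-1};D_j\mid V)\leq2H\lambda.
\]
By Pinsker's inequality and the concavity of the square root, the average in question is at most $\sqrt{H\lambda/T}$. Since $T\geq N\gtrsim K/\lambda^2$, the claim follows from \eqref{Hsmall}.
\end{proof}

Together with \eqref{truelaw}, Claims \ref{claimresampled} and \ref{claimclose} show that $\theta\lesssim\lambda^{-3/2}$. As $Q$ is large, this implies \eqref{goal}, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremcovering}]
Let
\[
\gamma:=\frac{\log(2eH)}{\log\min(A,B)},\qquad c_r:=b^{-\gamma r}\#(\WW_r).
\]
If $r\log b<3K/\lambda$, then trivially $c_r\leq e^{3K/\lambda}$. For larger $r$, we have $(2eH)^N\leq b^{\gamma Nk}$ and $(2eH)^{r\log b/\log A}\leq b^{\gamma r}$, so Observation \ref{observationpoor} and Lemma \ref{lemmarich} give
\[
c_r\leq c_{r-Nk}+e^{O(K/\lambda)}.
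\]
Take $r=\lfloor K/\log b\rfloor$ and iterate at most $r$ times to get $c_r\leq e^{O(K/\lambda)}$. The set $Y(J,Q)\subset Y_r$ is covered by $\#(\WW_r)$ arcs of length $b^{-r}\leq b/Q$, and therefore by $Q^{\gamma+O(1/\lambda)}$ arcs of length $1/Q$. Finally,
\[
\log\min(A,B)=\lambda-O(\log\lambda),\qquad\log(2eH)=\log(1/\delta)+O(\log\lambda),
\]
and $\log(1/\delta)\leq\lambda$. Hence $\gamma=(\log(1/\delta)+O(\log\lambda))/\lambda$, as required.
\end{proof}

\begin{corollary}
\label{corollarysets}
Let $Q\geq C$ and $0<\rho\leq1$. If $X\subset\T$ is $1/Q$-separated and $\#(X)\geq Q^\rho$, then $\Sigma(Q)X$ is $(\log_{(2)}Q)^C(\log Q)^{-\rho}$-dense.
\end{corollary}
\begin{proof}
Let $C_1$ be the constant of Theorem \ref{theoremcovering}, and let $\delta=\lambda^{C_1+1}K^{-\rho}$. If $\Sigma(Q)X$ is not $\delta$-dense, then $\delta<1/2$ and $X\subset Y(J,Q)$ for some open arc $J$ of length $\delta$. An arc of length $1/Q$ contains at most two points of $X$. So $\#(X)\leq2Q^{\rho-(\log\lambda)/\lambda}<Q^\rho$, a contradiction.
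\end{proof}

\begin{corollary}
\label{corollarydimension}
For $\kappa>0$, let $E_\kappa$ be the set of $\alpha\in\T$ such that $\Sigma(Q)\alpha$ fails to be $(\log Q)^{-\kappa}$-dense for arbitrarily large $Q$. Then the Hausdorff dimension of $E_\kappa$ is at most $\kappa$.
\end{corollary}
\begin{proof}
Divide $\T$ into $m_n=\lceil(n+1)^\kappa\rceil$ equal arcs, and let $S_n$ be the union of the sets $Y(J,2^n)$, where $J$ runs over their interiors. If $2^n\leq Q<2^{n+1}$ and $\Sigma(Q)\alpha$ is not $(\log Q)^{-\kappa}$-dense, then $\Sigma(2^n)\alpha$ misses an arc of length $2/m_n$, so $\alpha\in S_n$. Thus $E_\kappa\subset\limsup_nS_n$. By Theorem \ref{theoremcovering}, $S_n$ is covered by $2^{(\kappa+o(1))n}$ arcs of length $2^{-n}$. For every $s>\kappa$ the series $\sum_n2^{(\kappa-s+o(1))n}$ converges, so $E_\kappa$ has $s$-dimensional Hausdorff measure zero.
\end{proof}

\section{The orbit of a single point}
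\label{sectionorbit}

As in \cite{Furstenberg,BLMV,GM}, we pass from a single point to a set of dimension $1/2$ by finding many differences inside its orbit. Those papers magnify a very small difference, which in the effective setting requires a lower bound for $|n\log a-m\log b|$. We use instead a difference which is close to a rational whose denominator divides a power of $b$. Then Lemma \ref{lemmaorder} is the only arithmetic input.

\begin{theorem}
\label{theoremdensity}
Fix $\varepsilon>0$. Suppose that $|\alpha-p/q|\leq q^{-2}$, where $\gcd(p,q)=1$ and $q\geq q_0(a,b,\varepsilon)$. Then $\Sigma(q^{1+\varepsilon})\alpha$ is $\psi_C(q)$-dense.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon\leq1$. Note first that
\begin{equation}
\label{notsmall}
\|n\alpha\|\geq\frac1q-\frac n{q^2}\geq\frac1{2q}\qquad(1\leq n\leq q/2).
\end{equation}
Let $M$ be the least integer with $b^M\geq q$, and let
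\[
R=\Bigl\lfloor\frac{\varepsilon\log q}{2\log a}\Bigr\rfloor,\qquad L=\Bigl\lfloor\frac{\log R}{2\log a}\Bigr\rfloor.
\]
By the pigeonhole principle, two of the points $a^ib^M\alpha$, $0\leq i\leq R$, are within $1/R$ of each other. Call their indices $i<i'$, and let $t=a^{i'}-a^i$. Then $1\leq t\leq q^{1/2}$ and
\[
t\alpha=\frac u{b^M}+\xi\qquad\text{with }u\in\Z,\quad|\xi|\leq\frac1{Rb^M}.
\]
Let $d_0$ be the denominator of $u/b^M$ in lowest terms. If $d_0<R/2$, then $d_0t\leq q/2$ and $\|d_0t\alpha\|\leq d_0|\xi|<1/(2q)$, contrary to \eqref{notsmall}. So $d_0\geq R/2>L$.

As $m$ increases from $0$ to $M$, the reduced denominator of $b^mu/b^M$ decreases from $d_0$ to $1$, dropping by a factor of at most $b$ at each step. Choose $m$ for which this denominator $d$ lies in $(L/b,L]$. Then $d\mid b^M$ and
\[
b^mt\alpha=\frac{u'}d+\xi'\qquad\text{with }\gcd(u',d)=1,\quad|\xi'|\leq\frac1R.
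\]
Let $P=\ord_d(a)$. Then $P\leq L$, and $P\gtrsim L$ by Lemma \ref{lemmaorder}. For $0\leq n<P$, consider the points
\[
x_n=a^{n+i}b^m\alpha,\qquad x_n'=a^{n+i'}b^m\alpha
\]
of $\T$. The difference $x_n'-x_n$ is within $a^L/R\leq R^{-1/2}\leq1/(4L)$ of $a^nu'/d$. These $P$ fractions are distinct modulo $1$, so the differences $x'_n-x_n$ are $1/(2L)$-separated.

Put $Q=10L$, and let $X$ be a maximal $1/Q$-separated subset of $\{x_n,x_n':0\leq n<P\}$. Assign to each $n$ a pair of points of $X$ which are within $1/Q$ of $x_n$ and $x_n'$ respectively. Since $4/Q<1/(2L)$, different $n$ receive different pairs. Thus $\#(X)\geq P^{1/2}\gtrsim Q^{1/2}$, so that $\#(X)=Q^\rho$ with $1/2-O(1/\log Q)\leq\rho\leq1$. By Corollary \ref{corollarysets}, the set $\Sigma(Q)X$ is $\delta$-dense for some
\[
\delta\lesssim(\log_{(2)}Q)^C(\log Q)^{-1/2}.
\]
Now $\log Q\sim\log_{(3)}q$ as $q\to\infty$, so $\delta\leq\psi_{C+1}(q)$ for large $q$. Finally, every point of $\Sigma(Q)X$ has the form $s\alpha$ with $s\in\Sigma$ and
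\[
s\leq Q\,a^{L}a^{R}b^M\leq10L\cdot R^{1/2}\cdot q^{\varepsilon/2}\cdot bq\leq q^{1+\varepsilon}.\qedhere
\]
\end{proof}

\begin{corollary}
\label{corollaryirrational}
Let $\alpha$ be irrational.
\begin{itemize}
\item[(i)] For every $\beta\in\R$, infinitely many $s\in\Sigma$ satisfy $\|s\alpha-\beta\|\leq\psi_C(s)$.
\item[(ii)] If $\alpha$ is not Liouville, then $\Sigma(Q)\alpha$ is $\psi_C(Q)$-dense for all large $Q$.
\end{itemize}
\end{corollary}
\begin{proof}
We apply Theorem \ref{theoremdensity}, with $\varepsilon=1$, to the convergents $p/q$ of $\alpha$. Let $C_2$ be the constant of that theorem.

(i) Approximating the point $\beta+2\psi_{C_2}(q)$ gives $s\in\Sigma(q^2)$ with
\[
0<\|s\alpha-\beta\|\leq3\psi_{C_2}(q).
\]
This forces $s\to\infty$ as $q\to\infty$. Since $\psi_{C_2+1}$ is eventually decreasing, for large $q$ we have $3\psi_{C_2}(q)\leq\psi_{C_2+1}(q^2)\leq\psi_{C_2+1}(s)$.

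(ii) Take the last convergent with $q^2\leq Q$. Since $\alpha$ is not Liouville, $q\geq Q^{c(\alpha)}$ for some $c(\alpha)>0$ once $Q$ is large. Hence $\psi_{C_2}(q)\leq\psi_{C_2+1}(Q)$ for large $Q$.
\end{proof}

\section{Optimality of the exponents}
\label{sectionoptimality}

A limit to what can be proved comes from the following result of Moshchevitin, obtained by the method of Y. Peres and W. Schlag \cite{PS}. Related statements are proved by D. Badziahin and S. Harrap in \cite{BH}.

\begin{proposition}[\cite{Moshchevitin}; see {\cite[\S2]{GM}}]
\label{propositionMoshchevitin}
The set of $\alpha\in\R$ such that
\[
\inf_{s\in\Sigma,\;s\geq3}(\log s)(\log\log s)\,\|s\alpha\|>0
\]
has Hausdorff dimension $1$.
\end{proposition}

\begin{observation}
Fix $\kappa>1$ and $0<\rho<1$. Then $E_\kappa$ has Hausdorff dimension $1$. Moreover, for all large $Q$ there is a $1/Q$-separated set $X$ with $\#(X)\geq Q^\rho$ such that $\Sigma(Q)X$ is not $(\log Q)^{-\kappa}$-dense.
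\end{observation}
\begin{proof}
For $n\geq2$, let $F_n$ be the set of $\alpha\in\T$ such that $\|s\alpha\|>(\log Q)^{-\kappa}$ for all $Q\geq n$ and all $s\in\Sigma(Q)$. Then $F_n\subset E_\kappa$, and each irrational $\alpha$ as in Proposition \ref{propositionMoshchevitin} belongs to some $F_n$. This proves the first assertion. It also shows that some $F_n$ has Hausdorff dimension greater than $\rho$. Its lower box dimension is then greater than $\rho$ as well, so for large $Q$ we can choose $X\subset F_n$.
\end{proof}

Thus Corollary \ref{corollarydimension} gives a nontrivial bound for every $\kappa<1$, while no such bound exists for $\kappa>1$. Likewise, the best exponent in Corollary \ref{corollarysets} lies between $\rho$ and $1$. We do not know its value for any fixed $\rho<1$, but we expect that the upper end is correct:

\begin{conjecture}
\label{conjecture}
Fix $\rho>0$ and $\kappa<1$. If $Q$ is large, $X$ is $1/Q$-separated, and $\#(X)\geq Q^\rho$, then $\Sigma(Q)X$ is $(\log Q)^{-\kappa}$-dense.
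\end{conjecture}

Using Conjecture \ref{conjecture} in place of Corollary \ref{corollarysets}, the proof of Theorem \ref{theoremdensity} would give every exponent below $1$. Going beyond the exponent $1$, and in particular removing a logarithm, would require more information about the set $X$ in that proof than its size and separation.

\end{document}
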